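\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dB}{\dot{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pnabla}{\nabla^{\perp}}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\jx}{\langle x\rangle}

\begin{document}
\title[Stationary quasi-geostrophic equation with large forces]
{Solvability of the stationary quasi-geostrophic equation for large forces of non-zero mean}
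\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the stationary quasi-geostrophic equation on $\R^2$ for every smooth compactly supported force of non-zero mean, with no assumption of smallness or symmetry.
The solution is a logarithmic potential plus a remainder that lies in the scaling critical Besov spaces $\dB_{p,q}^{\frac2p-1}(\R^2)$ for all $1<p\leq\infty$ and $1\leq q\leq\infty$.
The center of the potential may be prescribed freely.
Hence each such force, however small, has a two-parameter family of solutions whose differences vanish at infinity.
The a priori estimate comes from the balance of angular momentum, which forces the level curves of the temperature to be almost optimal in the isoperimetric inequality.
For a point dipole of arbitrary strength, we also find an explicit solution analogous to Landau's jet, and we show that these jets are the only non-zero solutions of degree $-1$ with a smooth profile.
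\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
This paper concerns steady states of the forced quasi-geostrophic equation
\begin{equation}\label{eq:QG}
    \begin{cases}
        -\Delta\theta+u\cdot\nabla\theta=f, &\qquad x\in\R^2,\\
        u=\pnabla(-\Delta)^{-\frac12}\theta, &\qquad x\in\R^2.
    \end{cases}
\end{equation}
The force $f$ is given, the temperature $\theta$ and the velocity $u$ are unknown, and $\pnabla=(-\partial_{x_2},\partial_{x_1})$.
The system is invariant under
\begin{equation}\label{scaling}
    \theta(x)\mapsto\lambda\theta(\lambda x),\qquad f(x)\mapsto\lambda^3f(\lambda x),\qquad\lambda>0,
\end{equation}
so the critical Besov spaces are $\dB_{p,q}^{\frac2p-1}(\R^2)$ for $\theta$ and $\dB_{p,q}^{\frac2p-3}(\R^2)$ for $f$.
A force $f\in C_c^\infty(\R^2)$ can belong to one of the latter spaces only if
\[
    m:=\int_{\R^2}f\,dx
\]
vanishes.
The existing theory in these spaces therefore misses the generic localized force, and in particular every positive heat source.
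Our purpose is to solve \eqref{eq:QG} for all localized forces with $m\neq0$, whatever their size, and to identify the far field of the solutions we construct.

\subsection*{Known results and the position of this work}
For the dissipation $(-\Delta)^\alpha$ with $1/2\leq\alpha<1$, Dai \cite{Dai} obtained steady states on $\R^2$ for small forces.
Hadadifard--Stefanov \cite{HS} treated small forces in critical Sobolev spaces when $1/2<\alpha<1$, and raised the question of large forces.
For \eqref{eq:QG} itself, Fujii--Iwabuchi \cite{FI} proved that the problem with small forces in $\dB_{p,q}^{\frac2p-3}(\R^2)$ is well-posed exactly when $p<4$ or $(p,q)=(4,2)$.
All of these results are perturbations of the zero solution.

The stationary Navier--Stokes equations on $\R^2$ have the same scaling, and are ill-posed in critical Besov spaces by Fujii \cite{Fuj}.
There, a force of non-zero mean gives rise to the Stokes paradox: the solution of the linear problem grows logarithmically.
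Guillod--Korobkov--Ren \cite{GKR} constructed a solution for every compactly supported force, but for non-zero mean they identified its limit at infinity only when the prescribed limit is large.
The formal and numerical study of Guillod--Wittwer \cite{GW} indicates that in a fluid at rest the nonlinearity replaces the logarithm by a decaying jet.
For \eqref{eq:QG}, we show that there are always solutions in which the logarithm survives the nonlinearity, with an error in the critical spaces.

\subsection*{Formulation of the problem and the main results}
Put $\Lambda:=(-\Delta)^{\frac12}$, $\Gamma(x):=-\log|x|$, and $\mathcal{L}f:=(2\pi)^{-1}\Gamma*f$.
Since $\theta$ will be unbounded, we read the second equation of \eqref{eq:QG} as $u=\cR\theta$, where
\begin{equation}\label{Riesz}
    \cR\theta(x):=-\frac1{2\pi}\lim_{\varepsilon\to0,\ N\to\infty}
    \int_{\varepsilon<|x-y|<N}\frac{(x-y)^\perp}{|x-y|^3}\theta(y)\,dy.
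\end{equation}
This operator agrees with $\pnabla\Lambda^{-1}$ on $L^p(\R^2)$ for $1<p<\infty$, commutes with translations, and annihilates constants.

\begin{df}
A function $\theta\in C^\infty(\R^2)$ is called a solution to \eqref{eq:QG} if the limit \eqref{Riesz} exists everywhere and $-\Delta\theta+\cR\theta\cdot\nabla\theta=f$ holds on $\R^2$.
\end{df}

\begin{thm}[Solvability for large forces]\label{thm:main}
Let $f\in C_c^\infty(\R^2)$ satisfy $m\neq0$, and let $x_0\in\R^2$.
Then \eqref{eq:QG} has a solution of the form
\[
    \theta(x)=-\frac m{2\pi}\log|x-x_0|+\eta(x),
\]
where
\[
    \eta\in\dB_{p,q}^{\frac2p-1}(\R^2)\qquad\text{for all }1<p\leq\infty,\ 1\leq q\leq\infty.
\]
In addition, $(1+|x|)^{\frac15}\eta\in L^2(\R^2)$, and $\eta(x)=O(|x|^{-\frac12})$ as $|x|\to\infty$.
\end{thm}

For the Poisson equation, the only admissible center is $x_0=m^{-1}\int xf\,dx$.
The freedom to choose $x_0$ is thus a nonlinear effect.

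\begin{cor}[Existence and non-uniqueness]\label{cor}
Let $f\in C_c^\infty(\R^2)$ satisfy $m\neq0$.
\begin{enumerate}
    \item There is a solution with $\theta-\mathcal{L}f\in\dB_{p,q}^{\frac2p-1}(\R^2)$ for all $1<p\leq\infty$ and $1\leq q\leq\infty$.
    \item There is a family of distinct solutions, indexed by $\R^2$, all of which satisfy $\theta(x)-\mathcal{L}f(x)\to0$ as $|x|\to\infty$.
\end{enumerate}
\end{cor}

Let us explain the difficulty and the idea of the proof.
We shall see that $\cR\Gamma=-x^\perp/|x|$.
The velocity therefore does not decay, and the Reynolds number at distance $r$ is of order $|m|r$.
Even for small $f$, the problem is not a perturbation of the Poisson equation.

Take $m=2\pi$ and $x_0=0$.
As in Leray's method of invading domains, we solve the equation in a large disc $B_R$, with $\theta=\Gamma$ outside.
The nonlinear term exerts no torque, which yields
\[
    \int_{B_R}(\theta+\log R)\,dx=\frac{\pi R^2}2-\frac14\int_{\R^2}|x|^2f\,dx.
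\]
By the argument of Talenti \cite{Tal}, $\pi R^2/2$ is the largest value of the left-hand side that a positive source of mass $2\pi$ can produce under any incompressible drift.
So our solution misses the optimal value by an amount independent of $R$.
We show that, even if $f$ changes sign, this bounds the isoperimetric deficit summed over all dyadic scales.
The level curves are then close to circles, whose centers may still drift logarithmically.
We rule out this drift by inverting the linearized \emph{transport} operator, which dominates the Laplacian at large distances.

Symmetrization was combined with the second moment by Gallagher--Gallay--Lions \cite{GGL}, in their proof that a Dirac mass of vorticity generates only the Oseen vortex.
The first half of our argument is a stationary and quantitative version of their idea, without a sign condition.

When $m=0$, the natural model force is a point dipole, which is invariant under \eqref{scaling}.
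This problem turns out to be exactly solvable.

\begin{thm}[Explicit jets]\label{thm:jet}
The non-zero functions $\theta\in C^\infty(\R^2\setminus\{0\})$ that are homogeneous of degree $-1$ and solve \eqref{eq:QG} with $f=0$ in $\R^2\setminus\{0\}$ are exactly the rotations of
\[
    \theta_A(x)=-\frac{6\sqrt{A^2-1}\,x_2}{(A|x|-x_1)^2},\qquad
    \cR\theta_A(x)=\frac{6(Ax_1-|x|)}{(A|x|-x_1)^2}\frac x{|x|},\qquad A>1.
\]
On the whole plane, $\theta_A$ solves \eqref{eq:QG} with $f=\beta(A)\partial_{x_2}\delta_0$, where $\beta$ is a decreasing bijection from $(1,\infty)$ onto $(0,\infty)$.
Here the nonlinear term is the distributional limit, as $\varepsilon\downarrow0$, of the nonlinear term of $e^{-\varepsilon\Lambda}\theta_A$.
\end{thm}

\begin{rem}
Three comments are in order.
\begin{enumerate}
    \item If $m\neq0$, there is no solution in $L^p(\R^2)$ with $2\leq p\leq4$.
    Indeed, testing \eqref{eq:QG} with a cut-off function at a large scale $L$ gives
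    \[
        |m|\leq CL^{-\frac2p}\n{\theta}_{L^p}+CL^{1-\frac4p}\n{\theta}_{L^p(|x|>L)}\n{\theta}_{L^p}\to0.
    \]
    \item Theorem \ref{thm:jet} is the counterpart of Landau's solutions of the three-dimensional Navier--Stokes equations and of their classification by \v{S}ver\'ak \cite{Sve}.
    Its proof uses the complexification of Constantin--Lax--Majda \cite{CLM}; double poles also appear in Schochet's solutions \cite{Sch} of their viscous model.
    Homogeneous steady states without dissipation are studied in \cite{AGJ,PC}.
    \item We do not decide whether the solution is unique once $x_0$ is fixed, whether slowly decaying solutions also exist when $m\neq0$, or whether every large force with $m=0$ has a solution in a critical space.
\end{enumerate}
\end{rem}

Section \ref{sec:pre} collects notation and classical tools.
Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:main}, and Theorem \ref{thm:jet} in Section \ref{sec:jet}.

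\section{Preliminaries}\label{sec:pre}
We write $B(c,r)$ for the open disc with center $c$ and radius $r$, and put
\[
    B_r:=B(0,r),\qquad\Omega_L:=\{L<|x|<2L\},\qquad\jx:=(1+|x|^2)^{\frac12}.
\]
Polar coordinates are denoted by $(r,\omega)$, and $F_r$, $F_\omega$ are the components of a vector field $F$ in the frame $e_r=x/r$, $e_\omega=x^\perp/r$.
The mean of $g$ over the circle of radius $r$ is $\overline g(r)$, and $\Pi g:=g-\overline g$.

The norm of $\dB_{p,q}^s(\R^2)$ is the $\ell^q$ norm of $\{2^{sj}\n{\phi_j*g}_{L^p}\}_{j\in\mathbb Z}$, where $\{\phi_j\}$ is a Littlewood--Paley decomposition.
We need only the embedding $\dB_{p,1}^{2/p-1}\subset\dB_{\tilde p,q}^{2/\tilde p-1}$ for $p\leq\tilde p$, and the interpolation inequality
\begin{equation}\label{interp}
    \n{g}_{\dB_{p,1}^s}\leq C\n{g}_{L^p}^{1-s}\n{\nabla g}_{L^p}^s,\qquad0<s<1.
\end{equation}
The weighted Calder\'on--Zygmund inequality \cite[Chapter V]{Ste} states that
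\begin{equation}\label{CZ}
    \n{\jx^s\cR g}_{L^p}\leq C\n{\jx^sg}_{L^p},\qquad1<p<\infty,\quad-\frac2p<s<2-\frac2p.
\end{equation}
If $\theta\in\Gamma+L^2(\R^2)$ is of class $C^{k,\frac12}$ near a point, then so is $\cR\theta$.
This follows by splitting $\theta$ with a cut-off function, since the distant part contributes a smooth function.

We use the following quantitative isoperimetric inequality of Bonnesen.

\begin{lemm}[\cite{Oss}]\label{lemm:Bon}
Let a rectifiable Jordan curve of length $P$ bound a domain with area $V$, inradius $r_-$, and circumradius $r_+$.
Then $P^2-4\pi V\geq\pi^2(r_+-r_-)^2$.
\end{lemm}

Finally, we recall the standard estimates that do not depend on an incompressible drift.

\begin{lemm}\label{lemm:lin}
Let $D\subset\R^2$ be a bounded smooth domain, let $f\in L^\infty(D)$, and let $u\in L^4(D)$ satisfy $\div u=0$.
Then $-\Delta g+u\cdot\nabla g=f$ has a unique solution $g\in H_0^1(D)$.
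Its $W^{2,4}(D)$ norm is bounded in terms of $D$, $\n{f}_{L^\infty}$, and $\n{u}_{L^4}$.
Moreover,
\begin{align}
    \n{g}_{L^\infty}+\n{\nabla g}_{L^2}&\leq C(|D|)\n{f}_{L^\infty},\label{lin-1}\\
    \int_{\{s<g<t\}}|\nabla g|^2\,dx&\leq(t-s)\n{f}_{L^1}\qquad(s<t),\label{lin-2}
\end{align}
where $C(|D|)$ is an increasing function of the area of $D$.
\end{lemm}
\begin{proof}
The first two assertions follow from the Lax--Milgram theorem and $L^p$ estimates for the Laplacian.
If $T$ is Lipschitz and $T(0)=0$, the drift term vanishes when the equation is tested with $T(g)$.
The choices $T(g)=(\pm g-k)_+$, $k\geq0$, give \eqref{lin-1} by Stampacchia's iteration.
The truncation of $g$ to $[s,t]$, minus a constant, gives \eqref{lin-2}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
The system \eqref{eq:QG} is invariant under translations, under the scaling \eqref{scaling}, under the addition of a constant to $\theta$, and under
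\[
    (\theta,f)(x_1,x_2)\mapsto-(\theta,f)(x_1,-x_2).
\]
The scaling multiplies $m$ by $\lambda$, and the reflection changes its sign.
We may therefore assume that
\[
    m=2\pi,\qquad x_0=0,\qquad\supp f\subset B_b\quad\text{for some }b\geq16.
\]
In this section $R=2^n$, where $n$ is large in terms of $f$.
The constants $C$ may depend on $f$, but never on $R$.

\subsection*{Key lemmas}
The first lemma computes the velocity of $\Gamma$ and gives the bound needed to invert the linearized transport operator.
The decomposition into angular modes is the usual way to find sharp constants in such inequalities; compare \cite{Yaf}.

\begin{lemm}\label{lemm:pot}
We have $\cR\Gamma=-e_\omega$ on $\R^2\setminus\{0\}$.
Furthermore, for each $0<\sigma<1$ there is a constant $\kappa(\sigma)<1$ such that
\[
    \n{r^{\sigma-1}\Lambda^{-1}\Pi g}_{L^2}\leq\kappa(\sigma)\n{r^\sigma\Pi g}_{L^2}
\]
for all compactly supported $g\in L^2(\R^2)$.
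\end{lemm}
\begin{proof}
The kernel of $\Lambda^{-1}$ is $(2\pi|x|)^{-1}$.
Hence
\begin{equation}\label{mode}
    \Lambda^{-1}\big(G(r)e^{ik\omega}\big)=re^{ik\omega}\int_0^\infty G(rt)b_k(t)\,t\,dt,\qquad
    b_k(t):=\frac1{2\pi}\int_0^{2\pi}\frac{e^{ik\omega}\,d\omega}{|1-te^{i\omega}|}.
\end{equation}
We have $b_k(1/t)=tb_k(t)$.
The Taylor coefficients of $(1-w)^{-\frac12}$ are the decreasing numbers $\mu_l=\frac2\pi\int_0^{\pi/2}\sin^{2l}s\,ds$.
So $b_k(t)=\sum_{l\geq0}\mu_l\mu_{l+|k|}t^{2l+|k|}$ for $t<1$.
It follows that $0\leq b_k\leq b_1$ for $k\neq0$, and that
\[
    b_1(t)=\frac{2t}\pi\int_0^{\pi/2}\frac{\sin^2s\,ds}{\sqrt{1-t^2\sin^2s}},\qquad0<t<1.
\]
By the Minkowski inequality and the Parseval identity, the asserted estimate holds with
\[
    \kappa(\sigma):=\int_0^\infty b_1(t)t^{-\sigma}\,dt=\int_0^1b_1(t)(t^{-\sigma}+t^{\sigma-1})\,dt.
\]
Since $t^{-\sigma}+t^{\sigma-1}<1+t^{-1}$ for $0<t<1$, we obtain
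\[
    \kappa(\sigma)<\kappa(0)=\frac2\pi\int_0^{\pi/2}(s\sin s+1-\cos s)\,ds=1.
\]

For the first assertion, we integrate by parts in \eqref{Riesz}.
The boundary terms tend to zero, because the oscillation of $\Gamma$ on each of the two circles does.
Thus $\cR\Gamma=\Lambda^{-1}(-e_\omega/r)$, as an improper integral over large discs centered at $x$.
The integrand is $O(|y|^{-2})$, so we may center the discs at the origin.
Now \eqref{mode} with $k=\pm1$ gives $\cR\Gamma=-\kappa(0)e_\omega=-e_\omega$.
\end{proof}

We next solve the approximate problem
\begin{equation}\label{eq:R}
    \begin{cases}
        -\Delta\theta+u\cdot\nabla\theta=f &\text{in }B_R,\\
        \theta=\Gamma &\text{in }\R^2\setminus B_R,\\
        u=\cR\theta.
    \end{cases}
\end{equation}
We always write $\eta:=\theta-\Gamma$ and $v:=\cR\eta$.
Then $\eta$ vanishes outside $B_R$, it belongs to $L^p(\R^2)$ for all $p<\infty$, and $u=-e_\omega+v$.

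\begin{lemm}\label{lemm:disc}
The problem \eqref{eq:R} has a solution $\theta\in C(\R^2)\cap W^{2,4}(B_R)$ with $\theta$ and $u$ smooth in $B_R$.
It satisfies
\begin{equation}\label{torque}
    \int_{B_R}(\theta+\log R)\,dx=\frac{\pi R^2}2-\frac14\int_{\R^2}|x|^2f\,dx.
\end{equation}
\end{lemm}
\begin{proof}
Given $\widetilde\theta\in C(\overline{B_R})$, extend it by $\Gamma$ and set $u=\cR\widetilde\theta$.
This defines a continuous affine map into the divergence free fields in $L^4(B_R)$.
Let $g$ be given by Lemma \ref{lemm:lin} on $B_R$.
By the $W^{2,4}$ bound and uniqueness, the map $\widetilde\theta\mapsto g-\log R$ is compact and continuous on $C(\overline{B_R})$.
By \eqref{lin-1}, its range is bounded.
Schauder's theorem gives a fixed point, and interior smoothness follows by bootstrapping.

Testing the equation with $R^2-|x|^2$ yields
\[
    4\int_{B_R}(\theta+\log R)\,dx+2\int_{B_R}\Big(\eta+\log\frac R{|x|}\Big)\,x\cdot v\,dx=\int_{\R^2}(R^2-|x|^2)f\,dx.
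\]
The logarithm does not contribute to the second integral, since $v$ has zero flux through circles.
The kernel of the quadratic form $\int\eta\,x\cdot\cR\eta\,dx$ is a multiple of $x\cdot y^\perp/|x-y|^3$, which is antisymmetric.
So this form vanishes on $C_c^\infty(B_R)$, and by continuity on $L^2(B_R)$.
This proves \eqref{torque}.
\end{proof}

From now on $\theta$ is this solution, and
\[
    \rho:=e^{-\theta}.
\]
We aim to show that $\rho$ is close to $|x|$.
For $0<\lambda<R$, let $E_\lambda$ be the connected component of $\{x\in\overline{B_R}\ ;\ \rho(x)>\lambda\}$ that contains $\partial B_R$.
Define
\[
    \rho_0:=\sup\{\lambda<R\ ;\ E_\lambda\cap\overline{B_b}\neq\varnothing\}\in(0,R],\qquad
    E:=\bigcup_{\rho_0<\lambda<R}E_\lambda.
\]
For $\rho_0<\lambda<R$, put
\[
    D_\lambda:=\overline{B_R}\setminus E_\lambda\supset\overline{B_b},\qquad V(\lambda):=|D_\lambda|,\qquad a(\lambda):=\pi\lambda^2-V(\lambda).
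\]
The next lemma is the core of the proof.

\begin{lemm}\label{lemm:level}
We have $\rho_0\leq C$ and $0\leq a\leq C$.
For almost every $\lambda\in(\rho_0,R)$, the set $D_\lambda$ is the closed region bounded by a smooth Jordan curve $\gamma_\lambda$, on which
\begin{equation}\label{flux}
    \rho=\lambda,\qquad\int_{\gamma_\lambda}|\nabla\rho|\,ds=2\pi\lambda.
\end{equation}
If $P(\lambda)$ denotes the length of $\gamma_\lambda$, then
\begin{equation}\label{deficit}
    \int_{\rho_0}^R\big(P(\lambda)^2-4\pi V(\lambda)\big)\frac{d\lambda}\lambda+\int_E(|\nabla\rho|-1)^2\,dx\leq C.
\end{equation}
\end{lemm}
\begin{proof}
{\it Step 1. The level curves.}
Since $f=0$ on $E$, the strong maximum principle applies there.
It shows that $\rho\leq R$ on $E$.
It also shows that $E_\lambda=E\cap\{\rho>\lambda\}$ for $\rho_0<\lambda<R$, because $\rho$ would have an interior maximum in any other component of the right-hand side.

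By Sard's theorem, almost every $\lambda\in(\rho_0,R)$ is a regular value of $\rho$ in $B_R$.
For such $\lambda$, the set $\partial D_\lambda=E\cap\{\rho=\lambda\}$ is a finite union of smooth Jordan curves disjoint from $\overline{B_b}$.
Each of them surrounds $\overline{B_b}$, since otherwise $\theta$ would be constant inside it.
The connected set $E_\lambda$ lies outside each curve and has each of them in its closure.
So there is only one curve $\gamma_\lambda$, and it bounds $D_\lambda$.
Integrating the equation over $D_\lambda$, we get $\int_{\gamma_\lambda}|\nabla\theta|\,ds=2\pi$, which is \eqref{flux}.

The Cauchy--Schwarz and isoperimetric inequalities now give
\begin{equation}\label{Vprime}
    V'(\lambda)=\int_{\gamma_\lambda}\frac{ds}{|\nabla\rho|}\geq\frac{P(\lambda)^2}{2\pi\lambda}\geq\frac{2V(\lambda)}\lambda
\end{equation}
almost everywhere.
As $V$ is non-decreasing, it follows that $V(\lambda)/\lambda^2$ is non-decreasing.
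Its limit at $R$ is at most $\pi$.
Therefore
\begin{equation}\label{mono}
    a\geq0,\qquad a(\lambda)/\lambda^2\text{ is non-increasing},\qquad|B_R\setminus E|\leq\pi\rho_0^2.
\end{equation}
The last inequality is trivially true if $\rho_0=R$.

\noindent
{\it Step 2. An upper bound for $\theta$.}
Put $t_0:=-\log\rho_0\geq-\log R$ and $b_1:=b\exp(7\n{f}_{L^1})$.
We claim that
\begin{equation}\label{upper}
    \theta(x)\leq t_0+\frac14\qquad\text{for }b_1\leq|x|\leq R.
\end{equation}
We use Lebesgue's classical argument on circles; see \cite{SSSZ} for its use with incompressible drifts.
For $\lambda<\rho_0$, the set $E_\lambda$ joins $\overline{B_b}$ to $\partial B_R$.
Hence $\min_{\partial B_r}\theta\leq t_0$ for all $r\in[b,R]$.
If \eqref{upper} fails, the maximum principle in $B_R\setminus B_r$ gives $\max_{\partial B_r}\theta>t_0+1/4$ for all $r\in[b,b_1]$.
The truncation $T$ of $\theta$ to $[t_0,t_0+1/4]$ then has variation at least $1/2$ on each of these circles.
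So $\int_0^{2\pi}|\partial_\omega T|^2\,d\omega\geq1/(8\pi)$, and
\[
    \int_{B_R}|\nabla T|^2\,dx\geq\frac1{8\pi}\log\frac{b_1}b>\frac14\n{f}_{L^1}.
\]
This contradicts \eqref{lin-2}, and \eqref{upper} follows.

Consequently $g:=(\theta-t_0-1/4)_+$ belongs to $H_0^1(B_{b_1})$.
Testing with $g$ gives $\n{\nabla g}_{L^2}^2=\int fg\,dx$.
By the Poincar\'e inequality, $\n{g}_{L^1}\leq C$.

\noindent
{\it Step 3. Use of the torque identity.}
Let $\widetilde\rho:=\rho$ on $E$ and $\widetilde\rho:=\rho_0$ on $B_R\setminus E$.
Then
\[
    \theta+\log R\leq\log\frac R{\widetilde\rho}+\frac14\mathbf 1_{B_R\setminus E}+g\qquad\text{in }B_R,
\]
and the layer cake formula gives
\[
    \int_{B_R}\log\frac R{\widetilde\rho}\,dx=\int_{\rho_0}^RV(\lambda)\frac{d\lambda}\lambda
    =\frac\pi2(R^2-\rho_0^2)-\int_{\rho_0}^Ra(\lambda)\frac{d\lambda}\lambda.
\]
We insert these relations into \eqref{torque}.
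The terms $\pi R^2/2$ cancel, and by \eqref{mono} we are left with
\begin{equation}\label{key}
    \frac\pi4\rho_0^2+\int_{\rho_0}^Ra(\lambda)\frac{d\lambda}\lambda\leq\frac14\int_{\R^2}|x|^2f\,dx+\n{g}_{L^1}\leq C.
\end{equation}
In particular $\rho_0\leq C$, so $a(\lambda)\leq C$ for $\lambda\leq2\rho_0$.
For $\lambda>2\rho_0$, \eqref{mono} gives $\frac38a(\lambda)\leq\int_{\lambda/2}^\lambda a(s)s^{-1}\,ds\leq C$.

By \eqref{Vprime}, \eqref{key}, and $\int_{\rho_0}^RV'\,d\lambda\leq\pi R^2$, we have
\[
    \int_{\rho_0}^R\frac{P^2-4\pi V}{2\pi\lambda}\,d\lambda
    \leq\int_{\rho_0}^R\Big(V'-\frac{2V}\lambda\Big)d\lambda
    \leq\pi\rho_0^2+2\int_{\rho_0}^Ra\,\frac{d\lambda}\lambda\leq C.
\]
Finally, $P\geq2\sqrt{\pi V}\geq2V/\lambda=2\pi\lambda-2a/\lambda$.
The coarea formula and \eqref{flux} therefore yield
\[
    \int_E(|\nabla\rho|-1)^2\,dx=\int_{\rho_0}^R(2\pi\lambda-2P)\,d\lambda+|E|
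    \leq\pi\rho_0^2+4\int_{\rho_0}^Ra\,\frac{d\lambda}\lambda\leq C.\qedhere
\]
\end{proof}

We convert this geometric information into a bound for $\eta$ that is critical up to a logarithm.

\begin{lemm}\label{lemm:log}
We have $\n{\theta}_{H^1(B_2)}\leq C$ and
\begin{equation}\label{log}
    \n{\eta}_{L^2(\Omega_L)}+L\n{\nabla\eta}_{L^2(\Omega_L)}\leq C\log(2L),\qquad L\geq1.
\end{equation}
\end{lemm}
\begin{proof}
{\it Step 1. Good level curves.}
Let $j_0$ be a large integer independent of $R$.
By \eqref{deficit}, for $j_0\leq j<n$ there is a regular value $\lambda_j\in(\frac9{10}2^j,2^j)$ with $P(\lambda_j)^2-4\pi V(\lambda_j)\leq C$.
Put $D^j:=D_{\lambda_j}$.
The number $(V(\lambda_j)/\pi)^{\frac12}$ lies between the inradius and the circumradius of $D^j$, and differs from $\lambda_j$ by at most $C$.
Let $c_j$ be the center of a largest inscribed disc.
By Lemma \ref{lemm:Bon},
\begin{equation}\label{round}
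    B(c_j,\lambda_j-K)\subset D^j\subset B(c_j,\lambda_j+K),
\end{equation}
where $K$ depends only on $f$.
We take $j_0$ so large that $\lambda_j\geq2K$.
With $\lambda_n:=R$, $D^n:=\overline{B_R}$, and $c_n:=0$, the inclusions \eqref{round} also hold for $j=n$.

\noindent
{\it Step 2. The drift of the centers.}
We show that $\ell:=|c_j-c_{j+1}|\leq C$.
Let $\nu$ be a unit vector with $\nu\cdot(c_j-c_{j+1})\geq\ell/2$; such vectors fill an arc of length at least $2\pi/3$.
On the ray $c_j+t\nu$, $t\geq0$, let $t_2$ be the first time at which $\partial D^{j+1}$ is reached.
Let $t_1$ be the last earlier time at which the ray is in $D^j$.
Since $|c_j+t\nu-c_{j+1}|\geq t+\ell/2$, it follows from \eqref{round} that
\[
    t_1\geq\lambda_j-K\geq\frac{\lambda_j}2,\qquad t_2\leq\lambda_{j+1}+K-\frac\ell2.
\]
Between these times the ray lies in $D^{j+1}\setminus D^j\subset E$, and $\rho$ passes from $\lambda_j$ to $\lambda_{j+1}$.
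Hence
\[
    \frac\ell2\leq2K+\int_{t_1}^{t_2}\big||\nabla\rho(c_j+t\nu)|-1\big|\,dt.
\]
Integrating in $\nu$, and using the Cauchy--Schwarz inequality and \eqref{deficit}, we obtain
\[
    \ell\leq C+\frac C{\lambda_j}\int_{D^{j+1}\setminus D^j}\big||\nabla\rho|-1\big|\,dx\leq C.
\]
As $0\in D^{j_0}$, we have $|c_{j_0}|\leq C$.
Thus $|c_j|\leq Cj$, and there is $j_1$, independent of $R$, such that
\begin{equation}\label{round2}
    B_{2^{j-1}}\subset B_{\lambda_j-Cj}\subset D^j\subset B_{\lambda_j+Cj}\subset B_{2^{j+1}},\qquad j_1\leq j\leq n.
\end{equation}

\noindent
{\it Step 3. The Dirichlet integral.}
Let $j_1\leq j<n$.
By \eqref{flux} and Green's formula,
\[
    \int_{B_R\setminus D^j}|\nabla\theta|^2\,dx=\int_{B_R\setminus D^j}\nabla\theta\cdot\nabla\Gamma\,dx
    =2\pi\log\frac R{\lambda_j}=\int_{B_R\setminus B_{\lambda_j}}\frac{dx}{|x|^2}.
\]
Expanding the square and using \eqref{round2}, we find
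\[
    \int_{B_R\setminus D^j}|\nabla\eta|^2\,dx
    =\int_{\R^2}\big(\mathbf 1_{B_{\lambda_j}}-\mathbf 1_{D^j}\big)\Big(\frac1{|x|^2}-\frac1{\lambda_j^2}\Big)dx+\frac{a(\lambda_j)}{\lambda_j^2}
    \leq Cj^24^{-j}.
\]
On the other hand, \eqref{lin-1} applied to $\theta+\log\lambda_{j_1+2}$ in the interior of $D^{j_1+2}$ bounds $\theta$ in $H^1(B_{2^{j_1+1}})$.
These two facts prove the local estimate and the gradient estimate in \eqref{log}.
Since $\eta$ has compact support, integration along rays gives, for $L<r<2L$,
\[
    \n{\eta(r,\cdot)}_{L^2(0,2\pi)}\leq\sum_{k\geq0}\n{\nabla\eta}_{L^2(\Omega_{2^kL})}\leq CL^{-1}\log(2L).
\]
This is the remaining part of \eqref{log}.
\end{proof}

The bound \eqref{log} is also satisfied by $\Gamma(\cdot-c)-\Gamma$ for large $L$, so it does not prevent the center from being lost as $R\to\infty$.
The last lemma gains a power of $|x|$.

\begin{lemm}\label{lemm:gain}
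We have $\|\jx^{\frac15}\eta\|_{L^2}\leq C$.
\end{lemm}
\begin{proof}
Let $\varepsilon:=1/60$.
By \eqref{log} and the Sobolev inequality on annuli, $\n{\eta}_{L^4(\Omega_L)}\leq CL^{-\frac12}\log(2L)$.
So Lemma \ref{lemm:log} and \eqref{CZ} give
\begin{equation}\label{weighted}
    \n{\jx^{-\varepsilon}(\eta,v)}_{L^2}+\big\|\jx^{\frac12-\varepsilon}(\eta,v)\big\|_{L^4}\leq C.
\end{equation}
Define
\[
    \varphi:=\Lambda^{-1}\eta,\qquad h:=\Pi\Big(\eta-\frac\varphi r\Big),\qquad F:=\nabla\eta-\eta v.
\]
Since $v=\pnabla\varphi$, the Wirtinger inequality bounds $r^{-1}\Pi\varphi$ by $v$ in $L^2$ of every circle centered at the origin.
Hence $\n{\jx^{-\varepsilon}h}_{L^2}\leq C$, and for $L\geq1$,
\begin{equation}\label{NF}
    N_L:=\n{h}_{L^2(\Omega_L)}+L\n{\partial_rh}_{L^2(\Omega_L)}\leq CL^\varepsilon,\qquad
    \n{F}_{L^2(\Omega_L)}\leq CL^{-1+2\varepsilon}.
\end{equation}

\noindent
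{\it Step 1. The non-radial part.}
We have $u=-e_\omega+v$ and $v_r=-r^{-1}\partial_\omega\varphi$.
So for $b<r<R$ the equation reads
\[
    \div F=-e_\omega\cdot\nabla\eta+v\cdot\nabla\Gamma=-\frac1r\partial_\omega h.
\]
Let $G$ be the primitive of $\Pi F_r$ in $\omega$ with zero angular mean.
Then
\begin{equation}\label{h}
    h=-\partial_r(rG)-\Pi F_\omega.
\end{equation}
Let $b\leq L\leq R/2$.
Choose $\chi\in C_c^\infty((L,2L))$ with $0\leq\chi\leq1$ and $|\chi'|\leq CL^{-\frac12}$, such that $\chi=1$ on $[L+L^{\frac12},2L-L^{\frac12}]$.
We multiply \eqref{h} by $\chi(r)h$ and integrate by parts to get
\[
    \int_{\Omega_L}\chi h^2\,dx\leq CL^{\frac12}\n{F}_{L^2(\Omega_L)}N_L.
\]
The one-dimensional Sobolev inequality gives $\int_0^{2\pi}h^2\,d\omega\leq CL^{-2}N_L^2$ for $L<r<2L$.
Thus $\int_{\Omega_L}(1-\chi)h^2\,dx\leq CL^{-\frac12}N_L^2$.
By \eqref{NF},
\[
    \n{h}_{L^2(\Omega_L)}^2\leq CL^{-\frac12+3\varepsilon}=CL^{-\frac9{20}}.
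\]
Summing over dyadic $L$, we obtain $\|r^{\frac15}h\|_{L^2(B_R)}\leq C$.

Now $\Pi\eta=h+r^{-1}\Lambda^{-1}\Pi\eta$ in $B_R$, and $\Pi\eta=0$ outside.
Lemma \ref{lemm:pot} yields
\[
    \|r^{\frac15}\Pi\eta\|_{L^2}\leq C+\kappa(1/5)\|r^{\frac15}\Pi\eta\|_{L^2}.
\]
The norm is finite and $\kappa(1/5)<1$.
Together with \eqref{weighted} and \eqref{CZ}, this proves
\begin{equation}\label{nonrad}
    \|\jx^{\frac15}\Pi\eta\|_{L^2}+\|\jx^{\frac15}\cR\Pi\eta\|_{L^2}\leq C.
\end{equation}

\noindent
{\it Step 2. The radial part.}
Integrate the equation over $B_r$, where $b<r<R$.
The flux of $-\nabla\Gamma$ equals $m=2\pi$, and $\overline{v_r}=0$.
We get $\partial_r\overline\eta=\overline{(\Pi\eta)v_r}$.
Since $v_r=(\cR\Pi\eta)_r$ and $\overline\eta(R)=0$, it follows from \eqref{nonrad} that
\[
    |\overline\eta(r)|\leq\frac1{2\pi}\int_{|x|>r}\frac{|\Pi\eta|\,|\cR\Pi\eta|}{|x|}\,dx\leq Cr^{-\frac75},\qquad r>b.
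\]
Combining this with \eqref{weighted} on $B_b$ and with \eqref{nonrad} proves the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
It remains to let the radius tend to infinity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta_n=\Gamma+\eta_n$ solve \eqref{eq:R} with $R=2^n$.
By Lemmas \ref{lemm:log} and \ref{lemm:gain} and Rellich's theorem, a subsequence of $\theta_n$ converges weakly in $H^1_{\rm loc}(\R^2)$ to some $\theta=\Gamma+\eta$, and $\eta_n\to\eta$ strongly in $L^2(\R^2)$.
Hence $\cR\theta_n-\cR\theta\to0$ in $L^2(\R^2)$, and $\theta$ satisfies \eqref{eq:QG} in the sense of distributions.
The limit inherits the bounds of both lemmas.
In particular $u\in L^4_{\rm loc}$, so $\theta\in W^{2,\frac43}_{\rm loc}\subset C^{0,\frac12}_{\rm loc}$.
Then $u$ is locally H\"older continuous, and bootstrapping shows that $\theta$ and $u$ are smooth.

Let $1<p<2$ and $s:=2/p-1$.
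We split $\eta$ by a smooth dyadic partition of unity in $x$.
The piece near the origin belongs to $W^{1,p}(\R^2)$.
By the H\"older inequality, the piece $\eta_{(L)}$ supported where $|x|\sim L$ satisfies
\[
    \n{\eta_{(L)}}_{L^p}\leq CL^{s-\frac15},\qquad\n{\nabla\eta_{(L)}}_{L^p}\leq CL^{s-1}\log(2L).
\]
By \eqref{interp}, its norm in $\dB_{p,1}^s$ is at most $CL^{-\frac{1-s}5}\log(2L)$, which is summable over dyadic $L$.
So $\eta\in\dB_{p,1}^{\frac2p-1}(\R^2)$, and the other pairs $(p,q)$ follow by embedding.

Finally, let $L$ be large.
By \eqref{log}, every subinterval of $(L/2,4L)$ of length $L^{\frac12}$ contains a radius at which
\[
    \int_0^{2\pi}\big(\eta^2+|\partial_\omega\eta|^2\big)\,d\omega\leq CL^{-\frac32}(\log L)^2.
\]
On the corresponding circle, $|\eta|\leq CL^{-\frac12}$.
Each point of $\overline{\Omega_L}$ lies between two such circles at distance at most $2L^{\frac12}$ from each other.
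Between them $\Gamma$ varies by at most $CL^{-\frac12}$.
The maximum principle for $\theta$ gives $|\eta|\leq CL^{-\frac12}$ on $\overline{\Omega_L}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We return to general $m\neq0$ and $x_0$, and put $w:=\frac m{2\pi}\Gamma(\cdot-x_0)-\mathcal{L}f$.
The solution of Theorem \ref{thm:main} satisfies $\theta-\mathcal{L}f=\eta+w$.
If $x_0=m^{-1}\int xf\,dx$, then $w=O(|x|^{-2})$ and $\nabla w=O(|x|^{-3})$ at infinity.
So $w\in W^{1,p}(\R^2)$ for $1<p<2$, and (1) follows from \eqref{interp}.

For every $x_0$ we have $w=O(|x|^{-1})$, so $\theta-\mathcal{L}f\to0$ at infinity.
Different centers give different solutions, because $\eta\in L^2(\R^2)$, whereas $\Gamma(\cdot-x_0)-\Gamma(\cdot-x_0')\notin L^2(\R^2)$ for $x_0\neq x_0'$.
This proves (2).
\end{proof}

\section{Proof of Theorem \ref{thm:jet}}\label{sec:jet}
\begin{proof}[Proof of Theorem \ref{thm:jet}]
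We first reduce the problem to a complex ordinary differential equation, and then compute the force at the origin.

\noindent
{\it Step 1. Classification.}
Write $\theta=g(\omega)/r$ with $g=g_0-\Im W(e^{i\omega})$.
Here $g_0\in\R$, and $W(\zeta)=\sum_{k\geq1}W_k\zeta^k$ is holomorphic in the unit disc and smooth up to the boundary.
Let $H$ be holomorphic with $\zeta H'=iW$.
For $X=(x,z)\in\R^2\times(0,\infty)$, put
\[
    \Psi(X):=\Re H\Big(\frac{x_1+ix_2}{|X|+z}\Big).
\]
The argument of $H$ is the stereographic coordinate of $X/|X|$.
Hence $\Psi$ is harmonic and homogeneous of degree zero, with $|\nabla\Psi|\leq C/|X|$.
On $z=0$ we have $-\partial_z\Psi=-r^{-1}\Im W$.
Thus $-\partial_z\Psi$ is the Poisson extension of $-r^{-1}\Im W$, and
\[
    \cR(-r^{-1}\Im W)=\pnabla\Psi(\cdot,0)=r^{-1}(\Re W)e_r.
\]
By symmetry and scaling, $\cR(1/r)=c_*e_\omega/r$ for some constant $c_*$.
Away from the origin, \eqref{eq:QG} therefore becomes
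\[
    g''+g+g\Re W-c_*g_0g'=0.
\]
Both $\Re W$ and $\Re W\Im W=\frac12\Im W^2$ have zero mean on the circle, so averaging gives $g_0=0$.
The equation now says that $(\zeta\partial_\zeta)^2W-W-\frac12W^2$ is real on the unit circle.
This holomorphic function vanishes at the origin, so the equation is equivalent to
\[
    (k^2-1)W_k=\frac12\sum_{l=1}^{k-1}W_lW_{k-l},\qquad k\geq2.
\]
Put $\alpha:=W_1/12$.
Since $\sum_{l=1}^{k-1}l(k-l)=k(k^2-1)/6$, the unique solution of this recursion is $W_k=12k\alpha^k$.
It is smooth on the closed disc exactly when $|\alpha|<1$, and then
\[
    W(\zeta)=\frac{12\alpha\zeta}{(1-\alpha\zeta)^2}.
\]
If $\theta\neq0$, a rotation makes $0<\alpha<1$.
Setting $A:=(1+\alpha^2)/(2\alpha)$ gives the stated formulas.

\noindent
{\it Step 2. The force.}
The tensor $S:=\nabla\Psi\otimes\nabla\Psi-\frac12|\nabla\Psi|^2I$ is divergence free in the half space.
For a compactly supported smooth horizontal field $Y$, we have
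\begin{equation}\label{stress}
    \int_{\{z=\varepsilon\}}\partial_z\Psi\,\nabla\Psi\cdot Y\,dx=-\int_{\{z>\varepsilon\}}S:\nabla Y\,dX.
\end{equation}
This converges as $\varepsilon\downarrow0$, because $|S|\leq C|X|^{-2}$.
With $\theta^\varepsilon:=e^{-\varepsilon\Lambda}\theta_A$, it follows that the limit
\[
    Q(\phi):=\lim_{\varepsilon\downarrow0}\int_{\R^2}\theta^\varepsilon\,\cR\theta^\varepsilon\cdot\nabla\phi\,dx
    =\lim_{\varepsilon\downarrow0}\int_{\{z=\varepsilon\}}\partial_z\Psi\,\nabla_x\Psi\cdot\pnabla\phi\,dx
\]
exists for every $\phi\in C_c^\infty(\R^2)$.
The force is the distribution $\phi\mapsto-\int\theta_A\Delta\phi\,dx-Q(\phi)$.
It is supported at the origin, homogeneous of degree $-3$, and odd in $x_2$.
Hence it equals $\beta\partial_{x_2}\delta_0$ for some $\beta$.

Take $\phi=x_2\chi(r)$, where $\chi$ is a cut-off function equal to $1$ near the origin.
Then $\beta=\int\theta_A\Delta\phi\,dx+Q(\phi)$, and
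\[
    \int_{\R^2}\theta_A\Delta\phi\,dx=\int_0^{2\pi}g\sin\omega\,d\omega\int_0^\infty(3\chi'+r\chi'')\,dr=24\pi\alpha.
\]
We have $\pnabla\phi=-\chi e_1+x_2\chi'e_\omega$.
The second term contributes $\frac12\int_0^{2\pi}\Im(W^2)\sin\omega\,d\omega=0$ to $Q(\phi)$.
For the first, we use \eqref{stress} with $Y=-\chi(|X|)e_1$.
Since $X\cdot\nabla\Psi=0$, the result is the integral of $\frac12x_1|\nabla\Psi|^2$ over the upper unit hemisphere.
In stereographic coordinates, this gives
\[
    \beta=24\pi\alpha+144\alpha^2\int_{|\zeta|<1}\frac{\Re\zeta}{(1+|\zeta|^2)\,|1-\alpha\zeta|^4}\,d\zeta_1d\zeta_2.
\]
Expanding $(1-\alpha\zeta)^{-2}$ and its conjugate shows that the integral is a power series in $\alpha$ with non-negative coefficients.
It diverges as $\alpha\uparrow1$, by Fatou's lemma near $\zeta=1$.
So $\beta$ increases continuously from $0$ to $\infty$ as $\alpha$ runs through $(0,1)$, while $A$ decreases from $\infty$ to $1$.
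\end{proof}

\begin{thebibliography}{99}
\bibitem{AGJ} K.~Abe, J.~G\'omez-Serrano, and I.-J.~Jeong, \emph{Homogeneous steady states for the generalized surface quasi-geostrophic equations}, arXiv:2510.03009.
\bibitem{CLM} P.~Constantin, P.~D.~Lax, and A.~Majda, \emph{A simple one-dimensional model for the three-dimensional vorticity equation}, Comm. Pure Appl. Math. \textbf{38} (1985).
\bibitem{Dai} M.~Dai, \emph{Stability of solutions to the quasi-geostrophic equations in $\R^2$}, arXiv:1503.04742.
\bibitem{Fuj} M.~Fujii, \emph{Ill-posedness of the two-dimensional stationary Navier--Stokes equations on the whole plane}, Ann. PDE \textbf{10} (2024).
\bibitem{FI} M.~Fujii and T.~Iwabuchi, \emph{Sharp well-posedness and ill-posedness of the stationary quasi-geostrophic equation}, arXiv preprint (2025).
\bibitem{GGL} I.~Gallagher, Th.~Gallay, and P.-L.~Lions, \emph{On the uniqueness of the solution of the two-dimensional Navier--Stokes equation with a Dirac mass as initial vorticity}, Math. Nachr. \textbf{278} (2005).
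\bibitem{GKR} J.~Guillod, M.~Korobkov, and X.~Ren, \emph{Existence and uniqueness for plane stationary Navier--Stokes flows with compactly supported force}, Comm. Math. Phys. \textbf{397} (2023).
\bibitem{GW} J.~Guillod and P.~Wittwer, \emph{Asymptotic behaviour of solutions to the stationary Navier--Stokes equations in two-dimensional exterior domains with zero velocity at infinity}, Math. Models Methods Appl. Sci. \textbf{25} (2015).
\bibitem{HS} F.~Hadadifard and A.~G.~Stefanov, \emph{On the forced surface quasi-geostrophic equation: existence of steady states and sharp relaxation rates}, J. Math. Fluid Mech. \textbf{23} (2021).
\bibitem{Oss} R.~Osserman, \emph{Bonnesen-style isoperimetric inequalities}, Amer. Math. Monthly \textbf{86} (1979), 1--29.
\bibitem{PC} M.~M.~G.~Pascual-Caballo, \emph{Stationary homogeneous solutions for the inviscid SQG equation}, arXiv:2510.03108.
\bibitem{Sch} S.~Schochet, \emph{Explicit solutions of the viscous model vorticity equation}, Comm. Pure Appl. Math. \textbf{39} (1986).
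\bibitem{SSSZ} G.~Seregin, L.~Silvestre, V.~\v{S}ver\'ak, and A.~Zlato\v{s}, \emph{On divergence-free drifts}, J. Differential Equations \textbf{252} (2012).
\bibitem{Ste} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Sve} V.~\v{S}ver\'ak, \emph{On Landau's solutions of the Navier--Stokes equations}, J. Math. Sci. \textbf{179} (2011).
\bibitem{Tal} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976).
\bibitem{Yaf} D.~Yafaev, \emph{Sharp constants in the Hardy--Rellich inequalities}, J. Funct. Anal. \textbf{168} (1999).
\end{thebibliography}
\end{document}
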